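\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M^{2\times2}}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Optimal gradient integrability for multiphase conductivities]
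{Optimal gradient integrability for multiphase conductivities in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of $\Div(\sigma\nabla u)=0$ in the plane when $\sigma$ takes values in a prescribed compact set $\cS$ of positive definite, possibly non symmetric, matrices. For two phases, the optimal integrability exponent of $\nabla u$ was found by Nesi, Palombaro and Ponsiglione. We find it for every $\cS$, together with the optimal lower exponent for distributional solutions, and we settle both endpoints. Each exponent is given by an explicit finite dimensional formula, and is attained by exact solutions in a mixture of at most three phases. Unlike in the two-phase case, the exponents need not be conjugate, and they cannot in general be obtained from Astala's theorem by affine changes of variables.

\smallskip\noindent
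Keywords: Beltrami system, elliptic equations, composites, gradient integrability, laminates.

\noindent
2020 Mathematics Subject Classification: 30C62, 35B27, 35B65.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded, simply connected Lipschitz domain. We fix a compact set $\cS$ of real $2\times2$ matrices, the \emph{phases}, with at least two elements. Each phase is positive definite, in the sense that $\sigma\xi\cdot\xi>0$ for $\xi\ne0$, but need not be symmetric. We consider the equation
\begin{equation}\label{pde}
\Div(\sigma\nabla u)=0\quad\text{in }\Om,\qquad \sigma:\Om\to\cS\ \text{ measurable},
\end{equation}
whose solutions in $H^1_{loc}(\Om)$ are called \emph{$\sigma$-harmonic}. The question is how singular $\nabla u$ can be when the phases are given and their arrangement is arbitrary.

A $\sigma$-harmonic function is the real part of a $K$-quasiregular map, with $K$ depending on $\cS$. Set
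$$
p_K:=\frac{2K}{K-1},\qquad q_K:=\frac{2K}{K+1}.
$$
By Astala's theorem \cite{A}, $\nabla u$ is locally in $L^{p_K}_{weak}$. By the work of Astala, Iwaniec and Saksman \cite{AIS} and of Petermichl and Volberg \cite{PV}, distributional solutions in $W^{1,q_K}_{loc}$ are $\sigma$-harmonic. The best $K$ in terms of the ellipticity of $\sigma$ is computed in \cite{LN,AN}. For two isotropic phases, the optimality of these exponents was proved by Faraco \cite{F} and by Astala, Faraco and Sz\'ekelyhidi \cite{AFS}, confirming a conjecture of Milton.

As Astala already noticed, the true exponent depends on all the entries of $\sigma$. Nesi, Palombaro and Ponsiglione \cite{NPP} determined it for $\cS=\{\sigma_1,\sigma_2\}$. They minimize $K$ over linear changes of variables in the domain and in the target of the quasiregular map, obtaining a constant $K^{min}$. They then construct a solution with affine boundary values whose gradient is not in $L^{p_{K^{min}}}$ on any disk. Fanzon and Palombaro \cite{FP} proved the optimality of $q_{K^{min}}$ for two phases. For general pairs, their examples lie in $L^s_{weak}$ with $s$ arbitrarily close to $q_{K^{min}}$.

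In this paper we answer the question for every $\cS$. Let $\lambda_+$ and $\lambda_-$ be the maximum and the minimum of
\begin{equation}\label{lambda}
\Big(\sum_j t_j\xi_j\Big)\cdot\Big(\sum_j t_j\sigma_j\xi_j\Big)
\end{equation}
over all finite families with $t_j\ge0$, $\sum_jt_j=1$, $\sigma_j\in\cS$, $\xi_j\in\R^2$ and $\sigma_j\xi_j\cdot\xi_j=1$. We will see that three terms suffice and that $\lambda_-<0$, $\lambda_+>1$. Define
\begin{equation}\label{pq}
p=p_{\cS}:=1+\sqrt{\frac{\lambda_+}{\lambda_+-1}}\in(2,\infty),\qquad
q=q_{\cS}:=1+\sqrt{\frac{\lambda_-}{\lambda_--1}}\in(1,2).
\end{equation}

\begin{theorem}\label{main}
\begin{itemize}
\item[i)] Every distributional solution $u\in W^{1,q}_{loc}(\Om)$ of \eqref{pde} belongs to $H^1_{loc}(\Om)$, and $\nabla u\in L^p_{weak}$ on compact subsets of $\Om$.
\item[ii)] There exist $\sigma:\Om\to\cS$, taking at most three values, and a $\sigma$-harmonic function $u\in H^1(\Om)$ with affine boundary values such that
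$$
\int_\Delta|\nabla u|^p\,dx=\infty\qquad\text{for every disk }\Delta\subset\Om.
$$
\item[iii)] There exist $\sigma:\Om\to\cS$, taking at most three values, and a distributional solution $u\in W^{1,1}_0(\Om)$ of \eqref{pde} such that $\nabla u\in L^q_{weak}(\Om)$ and
$$
\int_\Delta|\nabla u|^q\,dx=\infty\qquad\text{for every disk }\Delta\subset\Om.
$$
\end{itemize}
\end{theorem}

For two phases, i) and ii) give back the main theorem of \cite{NPP}, while iii) brings the examples of \cite{FP} to the endpoint for every pair. For symmetric phases the answer is governed by the largest gap between the arithmetic and the harmonic mean. Namely, $p=p_K$ and $q=q_K$, where $K>1$ is given by
\begin{equation}\label{wiener}
\frac12\Big(K+\frac1K\Big)=\max_\theta\ \sqrt{\lambda_{\max}\Big(\int_{\cS}\sigma\,d\theta\ \int_{\cS}\sigma^{-1}d\theta\Big)}.
\end{equation}
Here $\theta$ ranges over the probability measures on $\cS$, and $\lambda_{\max}$ is the largest eigenvalue; see Proposition \ref{formula}.

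The two-phase picture does not persist in general. In Section \ref{sec:affine} we characterize the sets $\cS$ for which the bounds $p_K$ and $q_K$ are attained. We then show that $p$ can be strictly larger than $p_{K^{min}}$, even for symmetric phases, that $p$ and $q$ need not be conjugate, and that the worst mixture may need three phases.

A new upper estimate is therefore required. The linear normalization of \cite{NPP} is replaced by a nonlinear one, which we extract from \eqref{lambda} by convex duality. The estimate then follows from an integral inequality, Theorem \ref{qc}, for a variant of the separating functions of Sz\'ekelyhidi \cite{Sz}. The model case of this inequality, for the Burkholder--\v Sver\'ak function, was recently proved by Agazzi et al.\ \cite{Ag} in their solution of Iwaniec's conjecture. Guerra \cite{G} had treated all separating functions for Hessian perturbations. An extension to all separating functions and all gradients is announced without proof in \cite{Ag}. It would imply Theorem \ref{qc}, for which we therefore claim no priority. We give a complete proof, different from the argument of \cite{Ag}, which builds on the separation method of Faraco and Sz\'ekelyhidi \cite{FS}. The examples use the staircase laminates of \cite{F,AFS}. Our proof of the upper estimate relies on plane topology, and we make no claim in higher dimensions.

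\section{$\sigma$-harmonic functions and the geometry of the determinant}

Throughout, $c$ and $C$ denote positive constants which may change from line to line. Unless otherwise stated, they depend only on $\cS$.

\subsection{Real and complex notation}
We identify $\R^2$ with $\C$. For $A\in\M$ we write $A=(a_+,a_-)$ if $Az=a_+z+a_-\bar z$, so that $Df=(f_z,f_{\bar z})$. We denote by $|A|$ the Euclidean norm. The determinant is the quadratic form of a nondegenerate symmetric bilinear form:
$$
\det A=|a_+|^2-|a_-|^2=\langle A,A\rangle,\qquad
\langle A,B\rangle:=\re(a_+\bar b_+-a_-\bar b_-).
$$
The matrix of $z\mapsto\overline{Az}$ is denoted by $\bar A$, and $\det\bar A=-\det A$.

Let $J$ be the counterclockwise rotation by $\pi/2$, and let $[\xi,\eta]$ be the matrix with rows $\xi$ and $J\eta$. Then $\det[\xi,\eta]=\xi\cdot\eta$ and $D(u,v)=[\nabla u,J^T\nabla v]$. Set
$$
E_\sigma:=\{[\xi,\sigma\xi]:\xi\in\R^2\},\qquad \cE:=\bigcup_{\sigma\in\cS}E_\sigma .
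$$
On $\cE$ we have $c|B|^2\le\det B\le C|B|^2$. A solution $u$ of \eqref{pde} has a \emph{stream function} $v$, defined by $J^T\nabla v=\sigma\nabla u$, and $f=(u,v)$ satisfies $Df(x)\in E_{\sigma(x)}$. In complex notation this is the Beltrami equation $f_{\bar z}=\mu f_z+\nu\overline{f_z}$. That is, $E_\sigma=\{(z,\mu z+\nu\bar z):z\in\C\}$, where (see \cite{AN,NPP})
\begin{equation}\label{munu}
\mu=\frac{\sigma_{22}-\sigma_{11}-i(\sigma_{12}+\sigma_{21})}{1+\tr\sigma+\det\sigma},\qquad
\nu=\frac{1-\det\sigma+i(\sigma_{12}-\sigma_{21})}{1+\tr\sigma+\det\sigma}.
\end{equation}
Positive definite matrices correspond in this way to the pairs with $|\mu|+|\nu|<1$.

A map $f\in H^1_{loc}$ with $|f_{\bar z}|\le\kappa|f_z|$ a.e., for some $\kappa<1$, is called quasiregular. We will use the Stoilow factorization \cite[Section 5.5]{AIM}: a quasiregular map is continuous and has the form $\Phi\circ\psi$, with $\Phi$ holomorphic and $\psi$ an orientation preserving homeomorphism. If the domain is $\C$, then $\psi$ can be taken onto $\C$.

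The orthogonal complement of $E_\sigma$ for $\langle\cdot,\cdot\rangle$ is $\{[\xi,-\sigma^T\xi]:\xi\in\R^2\}$, and the determinant is negative definite on it. The corresponding projection onto $E_\sigma$ is
\begin{equation}\label{proj}
P_\sigma[\xi,\eta]=[\xi',\sigma\xi'],\qquad \xi'=(\sigma+\sigma^T)^{-1}(\sigma^T\xi+\eta).
\end{equation}

\subsection{Extremal configurations}
The set
$$
\cK:=\conv\{B\in\cE:\det B=1\}
$$
is compact, convex and symmetric about the origin. By \eqref{lambda},
$$
\lambda_+=\max_{\cK}\det,\qquad\lambda_-=\min_{\cK}\det .
$$
Take two distinct phases $\sigma,\sigma'$, and $B\in E_\sigma\setminus E_{\sigma'}$ with $\det B=1$. Then $\det P_{\sigma'}B>1$, so the positive multiple $B'$ of $P_{\sigma'}B$ with determinant one satisfies $\langle B,B'\rangle>1$. Evaluating the determinant at $(B\pm B')/2$ gives $\lambda_+>1$ and $\lambda_-<0$.

\begin{lemma}\label{extremal}
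Let $(\lambda,r)$ be either $(\lambda_+,p)$ or $(\lambda_-,q)$. There exist $n\le3$, phases $\sigma_1,\dots,\sigma_n$, distinct matrices $B_j\in E_{\sigma_j}$ with $\det B_j=1$, and weights $t_j>0$ with sum one, such that $A:=\sum_jt_jB_j$ satisfies
\begin{equation}\label{eigen}
\det A=\lambda,\qquad P_{\sigma_j}A=\lambda B_j\quad(j=1,\dots,n).
\end{equation}
Moreover, setting $A_*:=\frac r{r-1}A$, the matrices $V_j:=A_*-B_j$ have rank one and
\begin{equation}\label{balance}
r\sum_jt_jV_j=A_* .
\end{equation}
\end{lemma}

\begin{proof}
Choose $A\in\cK$ with $\det A=\lambda$. By Carath\'eodory's theorem, $A=\sum_{j=1}^nt_jB_j$ with $t_j>0$ and affinely independent $B_j\in\cE$ of determinant one. The determinant has an extremum at an interior point of the simplex spanned by the $B_j$. Hence it is semidefinite on the $(n-1)$-dimensional space of directions of this simplex. This space then meets one of the planes $\{a_+=0\}$, $\{a_-=0\}$ only at the origin, so $n\le3$.

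By the first order condition, the linear function $\langle A,\cdot\rangle$ has an extremum over $\cK$ at $A$. Hence it has the same extremum, equal to $\lambda$, at each $B_j$. On the Euclidean plane $(E_{\sigma_j},\det)$ this function equals $\langle P_{\sigma_j}A,\cdot\rangle$. Since $B_j$ is an extremum point on the unit circle of that plane, \eqref{eigen} follows.

Let $r'=r/(r-1)$. By \eqref{pq} we have $(r'-1)^2=1-1/\lambda$, and therefore
$$
\det V_j=\lambda r'^2-2\lambda r'+1=0.
$$
Also $V_j\ne0$, because $\det A_*=r'^2\lambda\ne1$. Finally $\sum_jt_jV_j=A_*-A=A_*/r$.
\end{proof}

\section{Examples with critical integrability}

A \emph{laminate of finite order} is a probability measure on $\M$ obtained from a Dirac mass by finitely many splittings. Each splitting replaces an atom by two rank-one connected atoms with the same total mass and barycenter. We call a map \emph{piecewise affine} in $U$ if it is locally affine on an open subset of $U$ of full measure. We use the following standard fact, which is \cite[Lemma 2.2]{KMSX} applied to disjoint disks covering almost all of $U$.

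\begin{lemma}\label{basic}
Let $\sum_i\alpha_i\delta_{A_i}$ be a laminate of finite order, with distinct atoms and barycenter $A$. Let $U$ be open and bounded, and let $\varepsilon\in(0,1)$. There is a Lipschitz map $\varphi$, vanishing outside $U$ and piecewise affine in $U$, such that $|A+D\varphi|\le\max_i|A_i|$ a.e.\ and
$$
(1-\varepsilon)\alpha_i|U|\le|\{x\in U:A+D\varphi=A_i\}|\le(1+\varepsilon)\alpha_i|U|\qquad\text{for every }i.
$$
\end{lemma}

We now build a staircase in the manner of \cite{F,AFS,KMSX}. We only ask for an approximate solution. The error will be removed afterwards by solving the linear equation.

\begin{lemma}\label{stair}
Let $r\in\{p,q\}$, and let $A_*$ and $\sigma_j$ be as in Lemma \ref{extremal}. For every bounded open set $U$, every $\delta>0$ and every $s\in[1,\infty)$ there exist a piecewise affine map $\varphi\in W^{1,1}_0(U;\R^2)$ and a measurable $\sigma:U\to\{\sigma_1,\dots,\sigma_n\}$ such that $M=[X,Y]:=A_*+D\varphi$ satisfies
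\begin{gather}
\int_U|Y-\sigma X|^s\,dx\le\delta^s|U|,\label{defect}\\
c\,t^{-r}|U|\le|\{|X|>t\}|\le|\{|M|>t\}|\le C\,t^{-r}|U|\qquad\text{for all }t\ge1.\label{tails}
\end{gather}
The constants $c$, $C$ do not depend on $U$, $\delta$, $s$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (\emph{One step of the staircase}). For a large integer $N$ set
$$
A_{N,j}:=NA_*+r\sum_{i\le j}t_iV_i\quad(0\le j\le n),\qquad
B_{N,j}:=A_{N,j-1}-NV_j\quad(1\le j\le n).
$$
Then $A_{N,0}=NA_*$, and $A_{N,n}=(N+1)A_*$ by \eqref{balance}. Moreover $|B_{N,j}-NB_j|\le C$, and
$$
A_{N,j-1}=\frac N{N+rt_j}A_{N,j}+\frac{rt_j}{N+rt_j}B_{N,j}
$$
is a splitting in the rank-one direction $V_j$. These $n$ splittings give a laminate $\nu_N$ with barycenter $NA_*$. Its atoms $B_{N,1},\dots,B_{N,n},(N+1)A_*$ are distinct for large $N$. The last one has mass
$$
\beta_N=\prod_j\Big(1+\frac{rt_j}N\Big)^{-1},\qquad \log\beta_N=-\frac rN+O(N^{-2}).
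$$

\textbf{Step 2} (\emph{Iteration}). Fix a large $N_0$, and start from $\varphi_{N_0}=0$ and $U_{N_0}=U$. Suppose that $M_N:=A_*+D\varphi_N$ equals $NA_*/N_0$ on the open set $U_N$. Apply Lemma \ref{basic} in $U_N$, with $\varepsilon=2^{-N}$, to the laminate obtained by dividing the atoms of $\nu_N$ by $N_0$. Adding the resulting map to $\varphi_N$ defines $\varphi_{N+1}$. Let $U_{N+1}\subset U_N$ be the open set where $M_{N+1}$ is locally equal to $(N+1)A_*/N_0$. Let $Z_N\subset U_N$ be the set where $N_0M_{N+1}$ is not an atom of $\nu_N$. Then
\begin{equation}\label{UN}
c\Big(\frac{N_0}N\Big)^r\le\frac{|U_N|}{|U|}\le C\Big(\frac{N_0}N\Big)^r,\qquad |Z_N|\le2^{-N}|U_N|,
\end{equation}
with constants independent of $N_0$.

For all $l,N\ge N_0$ we have $|M_N|\le Cl/N_0$ outside $U_l$. By \eqref{UN}, the upper bound in \eqref{tails} holds for $M_N$, uniformly in $N$. The sequence $M_N$ is eventually constant at almost every point, and $r>1$, so it converges in $L^1$. Hence $\varphi_N$ converges in $W^{1,1}_0(U)$ to a piecewise affine map $\varphi$, for which the same upper bound holds.

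At almost every point of $U_l\setminus\bigcup_{N\ge l}Z_N$ we have $M=B_{N,j}/N_0$ for some $N\ge l$ and some $j$. The first row of $B_j$ is not zero, so $|X|\ge cl/N_0$ at such points. They fill at least half of $U_l$, which gives the lower bound in \eqref{tails}.

Finally, put $\sigma=\sigma_j$ where $N_0M$ equals one of the $B_{N,j}$, and $\sigma=\sigma_1$ elsewhere. Then $|Y-\sigma X|\le C/N_0$ outside $\bigcup_NZ_N$, and $|Y-\sigma X|\le CN$ on $Z_N$. By \eqref{UN}, estimate \eqref{defect} holds if $N_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Let $\Delta^1,\Delta^2,\dots$ be disks forming a basis of the topology of $\Om$. We choose inductively disks $\Delta_i\subset\Delta^i$, and we let $\varphi^i$, $\sigma^i$ be given by Lemma \ref{stair} in $\Delta_i$, with $r=q$, $s=2$ and $\delta=1$. We extend $\varphi^i$ by zero. Since the previous maps are piecewise affine, we can require that
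$$
|\Delta_i|\le2^{-i},\qquad D\varphi^l\text{ is constant on }\Delta_i\quad\text{and}\quad\int_{\Delta_i}|D\varphi^l|^2\,dx\le2^{-i}\quad\text{for all }l<i.
$$
Almost every point lies in finitely many $\Delta_i$. Set $\sigma=\sigma^i$ on $\Delta_i':=\Delta_i\setminus\bigcup_{l>i}\Delta_l$, and $\sigma=\sigma_1$ elsewhere.

The field $R_i:=J^T\nabla\varphi^i_2-\sigma\nabla\varphi^i_1$ belongs to $L^2(\Om)$. On $\Delta_i'$ this follows from \eqref{defect}, on $\bigcup_{l>i}\Delta_l$ it follows from the choice of the disks, and elsewhere $R_i=0$. Choose $c_i>0$ so small that $R:=\sum_ic_iR_i$ converges in $L^2$, and $\varphi:=\sum_ic_i\varphi^i$ converges in $W^{1,1}_0$ with gradient in $L^q_{weak}$. Then $\sigma\nabla\varphi_1+R=J^T\nabla\varphi_2$ is divergence free. Let $w\in H^1_0(\Om)$ solve $\Div(\sigma\nabla w)=\Div R$. The function $u:=\varphi_1+w$ solves \eqref{pde}, and $\nabla u\in L^q_{weak}(\Om)$.

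On $\Delta_i'$, the difference $\nabla u-c_i\nabla\varphi^i_1$ is $\nabla w$ plus a constant, so it is in $L^2$. By \eqref{tails}, $\nabla\varphi_1^i\notin L^q(\Delta_i)$, while $\nabla\varphi^i_1\in L^2(\Delta_i\setminus\Delta_i')$. Hence $\nabla u\notin L^q(\Delta_i')$ for every $i$.
\end{proof}

\section{Nonlinear Beltrami coefficients}

\subsection{A nonlinear normalization}
In this subsection and the next, $h$ is any norm on $\M$ such that
\begin{equation}\label{norm}
\det A\le h(A)^2\qquad\text{for every }A\in\M .
\end{equation}
The following lemma is a homogeneous version of the correspondence between maximal monotone operators and convex functions lying above the duality product; compare \cite{BS,MS}.

\begin{lemma}\label{graph}
There is a positively homogeneous, $1$-Lipschitz map $m:\C\to\C$, with $|m(\zeta)|<|\zeta|$ for $\zeta\ne0$, such that every $Y=(\zeta,m(\zeta))$ satisfies
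\begin{equation}\label{dual}
\langle A,Y\rangle\le h(A)\sqrt{\det Y}\qquad\text{for every }A\in\M.
\end{equation}
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal convex set $\cC$ with $\{h\le1\}\subset\cC\subset\{\det\le1\}$. By maximality it is closed. Its polar
$$
\cP:=\{Y:\langle A,Y\rangle\le1\text{ for all }A\in\cC\}
$$
is compact and convex, and the polar of $\cP$ is $\cC$. Moreover $\langle A,Y\rangle\le h(A)$ for $Y\in\cP$ and all $A$.

We claim that $\det\le1$ on $\cP$. Suppose that $Y\in\cP$ and $\det Y=s^2$ with $s>1$. For $A\in\cC$ and $t\in[0,1]$,
$$
\det\big(tY/s+(1-t)A\big)\le t^2+2t(1-t)+(1-t)^2=1.
$$
By maximality $Y/s\in\cC$. Hence $s=\langle Y/s,Y\rangle\le1$, a contradiction.

Let $\Gamma:=\cP\cap\{\det=1\}$. For $\gamma,\gamma'\in\Gamma$, the inequality $\det\frac{\gamma+\gamma'}2\le1$ gives $\langle\gamma,\gamma'\rangle\le1$. Therefore $\det(s\gamma-s'\gamma')\ge(s-s')^2\ge0$ for $s,s'\ge0$. Thus the cone $\{0\}\cup\bigcup_{s>0}s\Gamma$ is the graph of a $1$-Lipschitz map $m$, defined on a subset of $\C$. This map has all the required properties, provided it is defined everywhere.

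Fix $\zeta\in\C$, and minimize
$$
s^2+|y_-|^2-2\re(\bar\zeta y_+)
$$
over the closed convex cone $\{(s,Y):s\ge0,\ Y\in s\cP\}$. A minimizer $(s,Y)$ exists because $\cP$ is bounded. With $Z:=(\zeta,y_-)$, the optimality conditions are
$$
\langle Z,Y\rangle=s^2,\qquad \langle Z,Y'\rangle\le s\quad\text{for all }Y'\in\cP .
$$
The second one gives $Z/s'\in\cC$ for every $s'>s$, hence $\det Z\le s^2$. Since also $\det Y\le s^2$,
$$
|\zeta-y_+|^2=\det(Z-Y)=\det Z+\det Y-2s^2\le0.
$$
So $y_+=\zeta$ and $\det Y=s^2$, which means that $Y$ lies on the graph of $m$ above $\zeta$.
\end{proof}

\subsection{An integral inequality}
Define
$$
L(A):=\begin{cases}\max\{\det A,\ 2h(A)-1\}&\text{if }h(A)\le1,\\ 2h(A)-1&\text{if }h(A)\ge1.\end{cases}
$$
By \eqref{norm}, the two formulas agree where $h=1$. The function $L$ is globally Lipschitz, and $L=\det$ near the origin.

\begin{theorem}\label{qc}
For every compactly supported $\varphi\in W^{1,1}(\R^2;\R^2)$ we have $\int L(D\varphi)\,dx\ge0$.
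\end{theorem}

\begin{proof}
By density and scaling, we may assume that $\varphi$ is Lipschitz, that $D\varphi$ takes finitely many values, and that $\varphi$ is supported in $Q=(0,1)^2$. We extend $\varphi$ periodically. Set $F:=L-\det$. Since $\int_Q\det D\varphi\,dx=0$, we have to show that $\int_QF(D\varphi)\,dx\ge0$.

Let $m$ be given by Lemma \ref{graph}, and let
$$
\cD:=\{\zeta\in\C:|\zeta|^2-|m(\zeta)|^2\le1\}.
$$
This is a compact Jordan domain, star-shaped about the interior point $0$.

\textbf{Step 1} (\emph{Choice of the coefficients}). We claim that for each $A\in\M$ there is a $1$-Lipschitz map $m_A:\C\to\C$ such that $m_A=m$ on $\partial\cD$ and
\begin{equation}\label{mA}
|a_--m_A(\zeta)|^2-|a_+-\zeta|^2\le F(A)\qquad\text{for all }\zeta\in\cD .
\end{equation}
Let $\zeta\in\cD$, $Y=(\zeta,m(\zeta))$ and $s=\sqrt{\det Y}\in[0,1]$. By \eqref{dual},
\begin{equation}\label{mA2}
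|a_--m(\zeta)|^2-|a_+-\zeta|^2=-\det(A-Y)\le2sh(A)-s^2-\det A .
\end{equation}
If $h(A)>1$, the right hand side is largest for $s=1$, where it equals $F(A)$. So we can take $m_A=m$.

If $h(A)\le1$, then $F(A)\ge0$, and the right hand side of \eqref{mA2} is at most $F(A)$ for $\zeta\in\partial\cD$. Hence the assignment
$$
(\zeta,0)\mapsto m(\zeta)\quad(\zeta\in\partial\cD),\qquad\big(a_+,\sqrt{F(A)}\big)\mapsto a_-
$$
is a well defined $1$-Lipschitz map on a subset of $\C\times\R$. By Kirszbraun's theorem it has a $1$-Lipschitz extension to $\C\times\R$. The restriction of this extension to $\C\times\{0\}$ is the required $m_A$.

\textbf{Step 2} (\emph{A comparison map}). For $\omega\in L^2(Q;\C)$ with mean $\omega_0$, let $g_0\in H^1_{loc}$ be the periodic solution of $\partial_{\bar z}g_0=\omega-\omega_0$ with mean zero, and put $\cT\omega:=\partial_zg_0$. By Parseval's identity, $\|\cT\omega\|_2\le\|\omega\|_2$. Fix $\kappa\in(0,1)$. By the contraction principle there is $\omega$ with $\omega=\kappa\,m_{D\varphi}(\cT\omega)$. The map $g(z):=g_0(z)+\omega_0\bar z$ then satisfies
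\begin{equation}\label{nlb}
g_{\bar z}=\omega=\kappa\,m_{D\varphi(z)}(g_z)\qquad\text{a.e.\ in }\C .
\end{equation}

\textbf{Step 3} (\emph{Separation}). We prove that $g_z\in\cD$ a.e., following the idea of \cite{FS}. For $\zeta\in\partial\cD$ set
$$
g^\zeta(z):=g(z)-\zeta z-\kappa m(\zeta)\bar z .
$$
All the maps $m_A$ take the value $m(\zeta)$ at $\zeta$. Hence \eqref{nlb} gives $|g^\zeta_{\bar z}|\le\kappa|g^\zeta_z|$, and $g^\zeta$ is quasiregular. In particular $g_0$ is continuous and bounded.

The map $g^\zeta$ is the sum of $g_0$ and of the linear map $\ell=(-\zeta,\omega_0-\kappa m(\zeta))$. Since $g_0$ is periodic,
$$
\det\ell=\int_Q\det Dg^\zeta\,dx\ge(1-\kappa^2)\int_Q|g_z^\zeta|^2\,dx\ge(1-\kappa^2)|\zeta|^2>0,
$$
that is,
\begin{equation}\label{rouche}
|\omega_0-\kappa m(\zeta)|<|\zeta|\qquad\text{for all }\zeta\in\partial\cD.
\end{equation}
Thus $g^\zeta$ tends to infinity at infinity and has degree one. The holomorphic factor in its Stoilow factorization is then a polynomial of degree one, so $g^\zeta$ is injective.

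The maps $\pi_A:=\mathrm{id}+\kappa m_A$ are homeomorphisms of $\C$. They all send $\partial\cD$ onto the same Jordan curve $\Lambda=\{\zeta+\kappa m(\zeta):\zeta\in\partial\cD\}$. Hence they all send $\cD$ onto the closed domain bounded by $\Lambda$. By the injectivity of the maps $g^\zeta$, the continuous function
$$
\C\times(0,\infty)\ni(z,t)\mapsto\frac{g(z+t)-g(z)}t
$$
takes no value on $\Lambda$. For $t=1$ it equals $\omega_0$. By \eqref{rouche}, the winding number of $\Lambda$ around $\omega_0$ equals that of $\partial\cD$ around $0$, so $\omega_0$ lies inside $\Lambda$. By connectedness, all the difference quotients lie inside $\Lambda$. Letting $t\to0$, we find that
$$
\partial_{x_1}g=g_z+g_{\bar z}=\pi_{D\varphi}(g_z)
$$
lies a.e.\ in the closed domain bounded by $\Lambda$. Therefore $g_z\in\cD$ a.e.

\textbf{Step 4} (\emph{Conclusion}). By Step 3 we may use \eqref{mA} with $A=D\varphi$ and $\zeta=g_z$. Since $\varphi_z-g_z=\cT(\varphi_{\bar z}-\omega)$, we get
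$$
\int_QF(D\varphi)\,dx\ge\|\varphi_{\bar z}-\kappa^{-1}\omega\|_2^2-\|\varphi_z-g_z\|_2^2
\ge\|\varphi_{\bar z}-\kappa^{-1}\omega\|_2^2-\|\varphi_{\bar z}-\omega\|_2^2 .
$$
Only finitely many maps $m_A$ occur in \eqref{nlb}, and $g_z\in\cD$. So $\omega$ is bounded uniformly in $\kappa$, and the right hand side tends to zero as $\kappa\to1$.
\end{proof}

\subsection{Gradient integrability}
We now choose the norm. Let $r\in\{p,q\}$, and set
$$
B^\sharp:=B,\quad\lambda:=\lambda_+\quad\text{if }r=p,\qquad\qquad B^\sharp:=\bar B,\quad\lambda:=\lambda_-\quad\text{if }r=q.
$$
The determinant is at most one on the compact, convex, symmetric set $\cK_1:=|\lambda|^{-1/2}\cK^\sharp$. Take a closed ball $\mathcal B$ about the origin, so small that $\langle A,A'\rangle\le1$ for all $A\in\mathcal B$ and $A'\in\mathcal B\cup\cK_1$. Then $\det\le1$ on $\conv(\cK_1\cup\mathcal B)$. This set is therefore the unit ball of a norm $h$ satisfying \eqref{norm}, and by construction
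\begin{equation}\label{hB}
h(B^\sharp)\le\sqrt{|\lambda|\det B}\qquad\text{for all }B\in\cE .
\end{equation}
Let $L$ be associated with this norm, and let $L_t(A):=t^2L(A/t)$ for $t>0$. Theorem \ref{qc} holds for each $L_t$. For $B\in\cE$ put
$$
\vartheta:=\frac{r-2}r,\qquad\rho=\rho(B):=\sqrt{\frac{\det B}{|\vartheta|}} .
$$
Then $\rho$ is comparable to $|B|$, and $\det B^\sharp=\vartheta\rho^2$.

\begin{lemma}\label{pointwise}
For all $B\in\cE$ and $t>0$,
$$
L_t(B^\sharp)\le\vartheta\rho^2-\vartheta(\rho-t)_+^2+\frac2r\,t\,(\rho-t)_+ .
$$
\end{lemma}

\begin{proof}
By \eqref{pq}, $\lambda=(r-1)^2/(r(r-2))$. So \eqref{hB} reads $h(B^\sharp)\le a$, where $a:=(1+\vartheta)\rho/2$. Note that $\vartheta\rho\le a\le\rho$, and that
$$
2ta-t^2-\det B^\sharp=(\rho-t)(t-\vartheta\rho).
$$
If $a\le t$, then $L_t(B^\sharp)\le\max\{\det B^\sharp,2ta-t^2\}$ and $t-\vartheta\rho\ge0$. If $a>t$, then $L_t(B^\sharp)\le2ta-t^2$ by \eqref{norm}, and $\rho>t$. In both cases
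$$
L_t(B^\sharp)\le\vartheta\rho^2+(\rho-t)_+(t-\vartheta\rho).
$$
Since $1-\vartheta=2/r$, this is the claim.
\end{proof}

Integrating such inequalities in $t$ is the classical way to obtain $L^p$ bounds from $L$; see \cite{BM}. To reach the endpoints we treat them as differential inequalities. Below, $2\Delta$ is the disk concentric with $\Delta$ and of twice the radius.

\begin{proposition}\label{upper}
Let $\sigma:2\Delta\to\cS$ be measurable and let $R\in L^{2p}(2\Delta;\R^2)$. Suppose that $w\in H^1(2\Delta)$ solves $\Div(\sigma\nabla w+R)=0$, and set
$$
I:=\Big(\frac1{|\Delta|}\int_{2\Delta}|\nabla w|^2\,dx\Big)^{\frac12}+\Big(\frac1{|\Delta|}\int_{2\Delta}|R|^{2p}\,dx\Big)^{\frac1{2p}} .
$$
Then $|\{x\in\Delta:|\nabla w|>t\}|\le C\,I^p\,t^{-p}|\Delta|$ for all $t>0$.
\end{proposition}

\begin{proof}
By scaling, let $\Delta$ be the unit disk and $I=1$. Let $f$ have mean zero on $2\Delta$ and $Df=[\nabla w,\sigma\nabla w+R]$. Let $\eta\in C_c^\infty(2\Delta)$ equal one on $\Delta$. Then $D(\eta f)=B+e$, where
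$$
B:=\eta[\nabla w,\sigma\nabla w]\in\cE,\qquad e:=\eta[0,R]+f\otimes\nabla\eta .
$$
With $r=p$ and $\rho=\rho(B)$, the Sobolev inequality gives $\|\rho\|_2+\|e\|_{2p}\le C$.

The function $F_t:=L_t-\det$ vanishes for $|A|\le ct$, and $|\nabla F_t(A)|\le C|A|$ a.e. By Theorem \ref{qc}, $\int F_t(B+e)\,dx\ge0$. Hence
$$
-\int F_t(B)\,dx\le C\int_{\{\rho+|e|>ct\}}|e|(\rho+|e|)\,dx .
$$
Let $\Phi(t):=\int(\rho-t)_+^2\,dx$, so that $\Phi'(t)=-2\int(\rho-t)_+\,dx$. By Lemma \ref{pointwise},
$$
t\Phi'(t)+(p-2)\Phi(t)\le-p\int F_t(B)\,dx .
$$
For $2<s\le p$ it follows that
$$
\big(t^{s-2}\Phi(t)\big)'\le Ct^{s-3}\int_{\{\rho+|e|>ct\}}|e|(\rho+|e|)\,dx.
$$
The function $\Phi$ is bounded, so we can integrate from $t=0$. We obtain
\begin{equation}\label{boot}
t^s|\{\rho>2t\}|\le t^{s-2}\Phi(t)\le C_s\int|e|(\rho+|e|)^{s-1}\,dx\qquad\text{for all }t>0.
\end{equation}

Suppose that $\|\rho\|_{s_0}\le C$ for some $s_0\in[2,p)$, and take $s=\min\{p,s_0+\frac12\}$. Then $s-1\le s_0(1-\frac1{2p})$, so the right hand side of \eqref{boot} is bounded by H\"older's inequality. If $s=p$, the proof is complete. Otherwise we deduce $\|\rho\|_{s_0+1/4}\le C$ and repeat the argument. Starting from $s_0=2$, we reach $s=p$ in finitely many steps.
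\end{proof}

\begin{proposition}\label{lower}
Every distributional solution $u\in W^{1,q}_{loc}(\Om)$ of \eqref{pde} belongs to $H^1_{loc}(\Om)$.
\end{proposition}

\begin{proof}
Let $f=(u,v)$, with $v$ the stream function, and let $\eta\in C_c^\infty(\Om)$. Then $D(\eta f)=B+e$, where $B:=\eta Df\in\cE$, and $e:=f\otimes\nabla\eta\in L^2$ by the Sobolev inequality. Take $r=q$, $\rho=\rho(B)\in L^q$, and any $\varepsilon>\|e\|_2$. Set
$$
\Psi(t):=\int\big(\rho^2-(\rho-t)_+^2\big)\,dx,\qquad\text{so that}\qquad\Psi'(t)=2\int(\rho-t)_+\,dx.
$$
The integrand of $\Psi$ lies between $\min\{\rho,t\}^2$ and $\min\{\rho^2,2t\rho\}$. By dominated convergence, $\Psi(t)=o(t^{2-q})$ as $t\to\infty$.

Theorem \ref{qc}, applied to $\eta\bar f$, gives $\int L_t(\bar B+\bar e)\,dx\ge0$. Moreover $|\nabla L_t(A)|\le C\min\{|A|,t\}$ a.e. Together with Lemma \ref{pointwise}, this yields
$$
t\Psi'-(2-q)\Psi\ge q\int L_t(\bar B)\,dx\ge-C\int|e|\big(\min\{\rho,t\}+|e|\big)\,dx\ge-C\varepsilon\big(\sqrt\Psi+\varepsilon\big).
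$$
For $y:=\sqrt{\Psi+\varepsilon^2}$ and $\alpha:=1-q/2$ we deduce $ty'\ge\alpha(y-C_0\varepsilon)$, with $C_0$ depending only on $\cS$. So the function $t^{-\alpha}(y(t)-C_0\varepsilon)$ is nondecreasing. It tends to zero as $t\to\infty$, hence $y(t)\le C_0\varepsilon$ for all $t$. Letting $t\to\infty$ gives $\|\rho\|_2\le C_0\varepsilon$.
\end{proof}

\section{Multiphase conductivities}

\subsection{Main result and optimality of the upper exponent}
Part i) of Theorem \ref{main} follows from Propositions \ref{lower} and \ref{upper}, and part iii) has been proved already. We now prove a stronger form of ii), namely that the typical mixture of the extremal phases is critical. As in \cite{AFS,NPP} we use Baire's theorem, but we apply it to the coefficients.

Let $\sigma_j$, $B_j$, $V_j$ and $A_*$ be given by Lemma \ref{extremal} with $r=p$. Let $\Sigma$ be the set of measurable maps $\Om\to\{\sigma_1,\dots,\sigma_n\}$, modulo null sets. It is a complete metric space for the distance $|\{\sigma\ne\sigma'\}|$. For $\sigma\in\Sigma$ and $\xi\in\R^2$, let $u^\sigma_\xi\in H^1(\Om)$ solve \eqref{pde} with boundary values $\xi\cdot x$.

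\begin{theorem}\label{generic}
For every $\sigma$ in a residual subset of $\Sigma$, and every $\xi$ outside a countable union of lines depending on $\sigma$, we have $\nabla u^\sigma_\xi\notin L^p(\Delta)$ for all disks $\Delta\subset\Om$.
\end{theorem}

\begin{proof}
\textbf{Step 1} (\emph{Reduction to a density statement}). The energy estimate gives
$$
\|\nabla u_\xi^{\sigma'}-\nabla u_\xi^\sigma\|_2\le C\|(\sigma'-\sigma)\nabla u_\xi^\sigma\|_2,
$$
so $\nabla u^\sigma_\xi\in L^2$ depends continuously on $\sigma\in\Sigma$. By Fatou's lemma, for each disk $\Delta\subset\Om$ and each integer $N$ the set
$$
\Sigma_{\Delta,N}:=\Big\{\sigma\in\Sigma:\int_\Delta\big(|\nabla u^\sigma_{e_1}|^p+|\nabla u^\sigma_{e_2}|^p\big)\,dx\le N\Big\}
$$
is closed. We will show that it has empty interior. Granting this, let $\Delta$ range over a countable basis of disks. For $\sigma$ in a residual set, each of the linear spaces $\{\xi:\nabla u^\sigma_\xi\in L^p(\Delta)\}$ is then a proper subspace of $\R^2$, which proves the theorem.

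Fix $\Delta$ and $\sigma^0\in\Sigma$. After an arbitrarily small change, $\sigma^0=\sigma_1$ on a disk $\Delta_0\subset\Delta$. It suffices to find $\xi$, and $\sigma$ arbitrarily close to $\sigma^0$, such that $\nabla u^\sigma_\xi\notin L^p(\Delta_0)$.

\textbf{Step 2} (\emph{Choice of the boundary values}). We claim that the gradients of $u^{\sigma^0}_{e_1}$ and $u^{\sigma^0}_{e_2}$ are linearly independent at some point $x_0\in\Delta_0$. After a linear change of variables, these functions are harmonic in the image of $\Delta_0$. If the claim fails, their $z$-derivatives are holomorphic functions with real ratio, hence linearly dependent over $\R$. So $u^{\sigma^0}_\xi$ is constant in $\Delta_0$ for some $\xi\ne0$. By the Stoilow factorization it is constant in $\Om$, contradicting its boundary values.

Write $B_1=[\xi_1,\sigma_1\xi_1]$. By the claim, we can choose $\xi$ so that $u:=u^{\sigma^0}_\xi$ satisfies $\nabla u(x_0)=\xi_1$. Let $\tau\in(0,\frac12)$ be a small number, to be fixed later. Let $\Delta_1$ be any disk centered at $x_0$, so small that $2\Delta_1\subset\Delta_0$ and $|\nabla u-\xi_1|\le\tau$ on $\Delta_1$.

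\textbf{Step 3} (\emph{Insertion of a staircase}). The identity
$$
B_1=\tau A_*+(1-\tau)\Big(B_1-\frac\tau{1-\tau}V_1\Big)
$$
is a rank-one splitting. Realize it in $\Delta_1$ by Lemma \ref{basic}, with $\varepsilon=\tau^{2p}$. The open set $U$ where the gradient is locally equal to $A_*$ has measure at least $\tau|\Delta_1|/2$. In $U$ add the map of Lemma \ref{stair}, with $r=p$, $s=2p$ and $\delta=\tau$. Let $\sigma$ be the coefficient given by that lemma on $U$, and let $\sigma=\sigma^0$ elsewhere.

Since $p>2$, we obtain a map $\varphi\in H^1_0(\Om;\R^2)$, vanishing outside $\Delta_1$, such that $[X,Y]:=B_1+D\varphi$ satisfies
\begin{equation}\label{inserted}
\int_{\Delta_1}|Y-\sigma X|^{2p}\,dx\le C\tau^{2p}|\Delta_1|,\qquad|\{x\in\Delta_1:|X|>t\}|\ge c\,\tau\,t^{-p}|\Delta_1|\quad(t\ge1).
\end{equation}

\textbf{Step 4} (\emph{Removal of the error}). Set $\tilde u:=u+\varphi_1$, and
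$$
R:=Y-\sigma X+(\sigma_1-\sigma)(\nabla u-\xi_1)\quad\text{in }\Delta_1,\qquad R:=0\quad\text{elsewhere}.
$$
Then $\sigma\nabla\tilde u+R=\sigma^0\nabla u+J^T\nabla\varphi_2$ is divergence free in $\Om$. So $w:=\tilde u-u^\sigma_\xi\in H^1_0(\Om)$ solves $\Div(\sigma\nabla w+R)=0$. By \eqref{inserted} and the energy estimate,
$$
\|R\|_{2p}\le C\tau|\Delta_1|^{\frac1{2p}},\qquad\|\nabla w\|_2\le C\|R\|_2\le C\tau|\Delta_1|^{\frac12}.
$$
Proposition \ref{upper} now gives $|\{x\in\Delta_1:|\nabla w|>t\}|\le C\tau^pt^{-p}|\Delta_1|$. On $\Delta_1$ we have $|\nabla u^\sigma_\xi|\ge|X|-1-|\nabla w|$. Hence, for all $t\ge1$,
$$
|\{x\in\Delta_1:|\nabla u^\sigma_\xi|>t\}|\ge(c\tau-C\tau^p)\,t^{-p}|\Delta_1| .
$$
Fix $\tau$ so that $c\tau>C\tau^p$. Then $\nabla u^\sigma_\xi\notin L^p(\Delta_1)$. The distance from $\sigma$ to $\sigma^0$ is at most $|\Delta_1|$, which is as small as we wish.
\end{proof}

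\subsection{An explicit formula for the exponents}
For a probability measure $\theta$ on $\cS$, let $P_\theta:=\int P_\sigma\,d\theta(\sigma)$. This is a $4\times4$ matrix, given explicitly by \eqref{proj}.

\begin{proposition}\label{formula}
The eigenvalues of every $P_\theta$ are real and lie in $[\lambda_-,\lambda_+]$. Each endpoint is an eigenvalue of some $P_\theta$, with $\theta$ supported on at most three phases. Moreover:
\begin{itemize}
\item[i)] if $\cS^T:=\{\sigma^T:\sigma\in\cS\}$, then $1/q_{\cS}+1/p_{\cS^T}=1$;
\item[ii)] if all the phases are symmetric, then $p=p_K$ and $q=q_K$, with $K$ given by \eqref{wiener}.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T:=2P_\theta-I$. The bilinear form $\langle T\,\cdot,\cdot\rangle$ is symmetric. It is positive definite, because
$$
\langle(2P_\sigma-I)A,A\rangle=\det(P_\sigma A)-\det(A-P_\sigma A)>0\qquad\text{for }A\ne0.
$$
The operator $T$ is self-adjoint for this form. So its eigenvalues are real, and its eigenvectors have nonzero determinant.

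Suppose that $P_\theta A=\lambda A$ with $A\ne0$ and $\lambda\ne0$. Then
$$
d:=\int\det(P_\sigma A)\,d\theta=\langle P_\theta A,A\rangle=\lambda\det A
$$
is nonnegative and nonzero. Since $P_\sigma A\in\sqrt{\det(P_\sigma A)}\,\cK$, convexity and the Cauchy--Schwarz inequality give $\lambda A\in\sqrt d\,\cK$. Therefore $\lambda=\det(\lambda A)/d\in[\lambda_-,\lambda_+]$. By \eqref{eigen}, each endpoint is attained by a measure $\theta=\sum_jt_j\delta_{\sigma_j}$.

The involution $[\xi,\eta]\mapsto[\xi,-\eta]$ conjugates $P_{\sigma^T}$ to $I-P_\sigma$. Hence $\lambda_+(\cS^T)=1-\lambda_-(\cS)$, and i) follows from \eqref{pq}.

For symmetric phases, \eqref{proj} gives
$$
T[\xi,\eta]=\Big[\Big(\int\sigma^{-1}d\theta\Big)\eta,\ \Big(\int\sigma\,d\theta\Big)\xi\Big].
$$
The eigenvalues of $T$ are then the positive and negative square roots of the eigenvalues of $\int\sigma\,d\theta\int\sigma^{-1}d\theta$. So $2\lambda_+-1=1-2\lambda_-=\frac12(K+K^{-1})$, and ii) follows from \eqref{pq}.
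\end{proof}

\begin{remark}
For two phases, comparing Theorem \ref{main} with the main theorem of \cite{NPP} shows that $p=p_{K^{min}}$. The formula for $K^{min}$ in \cite{NPP} does not change when both phases are transposed. By Proposition \ref{formula} i), we also have $q=q_{K^{min}}$.
\end{remark}

\section{Affine normalization revisited}\label{sec:affine}

Let $k$ be the maximum over $\cS$ of $|\mu|+|\nu|$, with $\mu,\nu$ as in \eqref{munu}, and let $K=(1+k)/(1-k)$. Thus $p_K=1+1/k$ and $q_K=1+k$. The next result extends the rigidity analysis of \cite{NPP} to any number of phases.

\begin{theorem}\label{rigidity}
We have $p\ge p_K$ and $q\le q_K$. Moreover:
\begin{itemize}
\item[i)] $p=p_K$ if and only if there are $z\in\C$ with $|z|=1$, and at most three phases, such that the numbers $w_j:=\mu_jz+\nu_j\bar z$ satisfy $|w_j|=k$ and $0\in\conv\{w_j\}$;
\item[ii)] $q=q_K$ if and only if there are $w\in\C$ with $|w|=k$, at most three phases, and $z_j\in\C$ with $|z_j|=1$, such that $\mu_jz_j+\nu_j\bar z_j=w$ and $0\in\conv\{z_j\}$.
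\end{itemize}
\end{theorem}

\begin{proof}
If $B\in\cE$ and $\det B=1$, then $|b_-|\le k|b_+|$, and hence
$$
|b_+|^2\le\frac1{1-k^2},\qquad|b_-|^2\le\frac{k^2}{1-k^2}.
$$
In each of these inequalities, equality holds exactly when $|b_-|=k|b_+|$. For a convex combination $A=\sum_jt_jB_j$ of such matrices, with $t_j>0$, we get
$$
-\frac{k^2}{1-k^2}\le|a_+|^2-|a_-|^2\le\frac1{1-k^2}.
$$
By \eqref{pq}, this means $p\ge p_K$ and $q\le q_K$. Equality on the right holds if and only if $a_-=0$ and all the $(B_j)_+$ coincide and have maximal modulus. Equality on the left holds if and only if $a_+=0$ and all the $(B_j)_-$ coincide and have maximal modulus. By Lemma \ref{extremal}, three terms suffice. Multiplying the $B_j$ by $\sqrt{1-k^2}$ gives i) and ii).
\end{proof}

The changes of variables of \cite{NPP} replace each plane $E_\sigma$ by $A^{-1}E_\sigma B$, with $A,B\in SL(2)$, and $K^{min}$ is the least value of $K$ obtained in this way. They preserve the determinant, hence also $p$ and $q$. So $p\ge p_{K^{min}}$ and $q\le q_{K^{min}}$ for every $\cS$. In the following examples $k\in(0,1)$, $K=(1+k)/(1-k)$ and $\omega=e^{2\pi i/3}$.

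\begin{example}[Three phases may be needed]
Let $\cS$ consist of $\diag(K,K^{-1})$ and its rotations by $\pi/3$ and $2\pi/3$. Then $(\mu_j,\nu_j)=(-k\omega^j,0)$. The condition in Theorem \ref{rigidity} i) holds for the three phases together, but for no two of them. So $p=p_K$, while every two-phase subset of $\cS$ has a larger exponent.
\end{example}

\begin{example}[The exponents need not be conjugate]
Let $(\mu_j,\nu_j)=\frac k2(\omega^j,\omega^{-j})$ for $j=0,1,2$, so that $\mu_jz+\nu_j\bar z=k\re(\omega^jz)$. The choice $z_j=\omega^{-j}$ in Theorem \ref{rigidity} ii) gives $q=q_K$. Since $q\le q_{K^{min}}$, this forces $K^{min}=K$. On the other hand, for each unit $z$ at most one of the numbers $k\re(\omega^jz)$ has modulus $k$. Therefore
$$
p>p_{K^{min}},\qquad\frac1p+\frac1q<1 .
$$
\end{example}

\begin{example}[Symmetric phases]
Let $\sigma_1=\diag(K^{-1},1)$ and $\sigma_2=\diag(1,K^{-1})$. Let $\sigma_3$ and $\sigma_4$ be the rotations of $\diag(K,1)$ by $\pm\pi/4$. The pairs $(\mu_j,\nu_j)$ are $\frac k2(\pm1,1)$ and $\frac k2(\mp i,-1)$. For a unit $z$, we have $|\mu_jz+\nu_j\bar z|=k$ only when $z^2=\nu_j/\mu_j$. These four ratios are distinct, so $p>p_K$.

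We check that $K^{min}=K$. By \cite[Section 2]{NPP}, the change of variables given by $A,B\in SL(2)$ leads to the constant $\max_j\|B^TG_jB\|\,\|A^TH_jA\|$. Here $\|\cdot\|$ is the operator norm, and
$$
G_j=\sqrt{\det\sigma_j}\;\sigma_j^{-1},\qquad H_j=\diag\big(\sqrt{\det\sigma_j},\,1/\sqrt{\det\sigma_j}\big).
$$
These eight matrices have norm $\sqrt K$, and $G_2=G_1^{-1}$, $G_4=G_3^{-1}$, $H_1=H_2=H_3^{-1}=H_4^{-1}$. If $G=\diag(\sqrt K,1/\sqrt K)$ and $b_1,b_2$ are the rows of $B$, then
$$
\|B^TGB\|\,\|B^TG^{-1}B\|\ge K|b_1|^2|b_2|^2\ge K.
$$
The same bound holds for any rotation of $G$. Hence $\prod_j\|B^TG_jB\|\,\|A^TH_jA\|\ge K^4$, and $K^{min}=K$. So $p>p_{K^{min}}$ for this set of symmetric phases.
\end{example}

\end{document}
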